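\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\vol}{{\mathfrak v}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\inte}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{known}{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}

\title{Failure of polynomial connectivity bounds\\ for quadrature domains in space}
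\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and results}

We show that in dimensions three and higher the number of cavities of a quadrature domain has no polynomial bound in terms of the number of nodes. The proof rests on a construction in logarithmic potential theory on the real line, which also gives a result on phase transitions in the Hermitian matrix model.

\subsection{Quadrature domains}

Let $\Gamma(X)=\Gamma(|X|)$ be the Newton kernel in $\RR^n$, normalized by $-\Delta\Gamma=\delta_0$. We write $U^\mu=\Gamma*\mu$, and $U^K$ for the potential of Lebesgue measure on a set $K$.

Let $\mu=\sum_{j=1}^N m_j\delta_{Y_j}$ with $m_j>0$. There is a bounded open set $\Omega$ containing the {\em nodes} $Y_j$, unique up to a null set, such that
$$\int_\Omega f\,\dd X\ \ge\ \sum_{j=1}^N m_jf(Y_j)$$
for all integrable subharmonic functions $f$ in $\Omega$. For harmonic $f$ this is an identity. If $\Omega$ is connected, we call it a {\em bounded quadrature domain}. It is described by an obstacle problem: if $u_\mu$ is the smallest non-negative function with $\Delta u_\mu\le 1-\mu$, then
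\begin{equation}\label{eq:QD}
\Omega=\{u_\mu>0\},\qquad u_\mu=U^\mu-U^\Omega,
\end{equation}
and $\partial\Omega$ has measure zero; see \cite{Sa82,Gu90,PSU}. The set $\Omega$ is the region filled by a Hele-Shaw flow with sources at the nodes. It is also known as the {\em smash sum} of the balls of volumes $m_j$ centered at the nodes, the limit shape of internal aggregation \cite{LP}.

Next, let $K=\clos\inte K$ be a compact set with connected complement, and suppose that $U^K$ coincides on all of $K$ with one polynomial of degree $d$. We then call $\Omega=\RR^n\setminus K$ an {\em unbounded quadrature domain of degree $d$}. Its only node is at infinity. Exteriors of ellipsoids have degree two. In the plane, the order of such a domain in the sense of \cite{LM1} is $d-1$.

In both cases a {\em cavity} of $\Omega$ is a bounded component of $\RR^n\setminus\Omega$ with non-empty interior.

\subsection{Connectivity bounds}

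In the plane the maximal number of cavities is known exactly.

\begin{known}[Lee and Makarov \cite{LM1,LM2}]
Let $n=2$. A bounded quadrature domain with $N\ge3$ nodes has at most $2N-5$ cavities, and an unbounded quadrature domain of degree $d\ge3$ has at most $d-2$ cavities. Both bounds are attained.
\end{known}

The extremal examples in the first case go back to Sakai and Gustafsson \cite{Gu88}. Rashmita and Mukherjee \cite{RM} extended the linear bounds so that they also count singular boundary points. The upper bounds come from the dynamics of the Schwarz reflection.

Much less is known for $n\ge3$. There is no Schwarz reflection, the boundary need not be algebraic (Eremenko and Lundberg \cite{EL}, for $n=4$), and Sakai's regularity theorem \cite{Sa91} has no known counterpart. Obstacle problems with $C^\infty$ data can have wild contact sets \cite{Sc}, but a quadrature domain is determined by finitely many parameters. One might therefore expect a polynomial bound, as for real algebraic sets or for unions of balls. For example, the maximal number of cavities in a union of $N$ unit balls in $\RR^3$ is of order $N^2$, see \cite{EP}.

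\subsection{Main results}

We prove that there is no polynomial bound, even for smash sums of unit balls.

\begin{main}\label{thm:A}
Let $n\ge3$. There is $c=c(n)>0$ such that for every sufficiently large $N$ there exists a bounded quadrature domain in $\RR^n$ with at most $N$ nodes, all of the same positive mass, and with at least
$$\exp\big(c\,N^{1/(3n-3)}\big)$$
cavities. In particular, a smash sum of $N$ unit balls in $\RR^3$ can have $\exp(cN^{1/6})$ cavities.
\end{main}

\begin{main}\label{thm:B}
There is an absolute constant $c>0$ such that for every $n\ge3$ and every sufficiently large $d$ there exists an unbounded quadrature domain in $\RR^n$ of degree at most $d$ with at least $\exp(c\,d^{1/3})$ cavities.
\end{main}

The same lower bound as in Theorem \ref{thm:B} holds for the number of components of the droplet of a Coulomb gas in $\RR^n$ with a confining polynomial potential of degree $d$; see Section \ref{sec:unb}. We do not claim that the exponents are optimal, and we prove no upper bound. We do not know whether, for $n\ge3$, the number of cavities is bounded by any function of $N$.

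\subsection{Phase transitions on the line}

Both theorems are derived from a one-dimensional statement. Denote
$$G(\zeta,\xi)=\log\frac1{|\zeta-\xi|},\qquad P^\sigma(\zeta)=\int G(\zeta,\xi)\,\dd\sigma(\xi).$$
Let $V$ be a non-constant real polynomial of even degree with positive leading coefficient. Its {\em equilibrium measure} is the unique compactly supported probability measure $\mu$ of finite energy on $\RR$ such that, for some constant $\ell$, the {\em gap function}
$$E=P^\mu+V-\ell$$
is non-negative on $\RR$ and vanishes on $\supp\mu$. This is the limiting eigenvalue distribution in a Hermitian matrix model. Its support consists of at most $\frac12\deg V$ intervals, called cuts. When $V$ depends on a parameter, cuts are born and die; see e.g.\ \cite{MOR}.

\begin{main}\label{thm:C}
For every $k\ge1$ there exist an interval $I=[-x_0,x_0]$ and a polynomial
$$V(x,s)=V_0(x)+sV_1(x)+s^2V_2(x),$$
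where $V_0$ has even degree and positive leading coefficient, and
$$\deg V_1,\ \deg V_2\le 2k,\qquad 2k+2<\deg V_0\le134k^3,$$
with the following properties. Let $\mu_s$ and $E_s$ be the equilibrium measure and the gap function of $V(\cdot,s)$, and let $s_j=\cos(\pi j/2^k)$, $0\le j\le 2^k$. Then
\begin{itemize}
\item[(i)] $E_s(\pm x_0)>0$ for all $s\in[-1,1]$;
\item[(ii)] $E_{s_j}>0$ on $I$ if $j$ is even;
\item[(iii)] $\mu_{s_j}(I)>0$ if $j$ is odd.
\end{itemize}
\end{main}

Thus the interval $I$ fills and empties $2^{k-1}$ times along an arc of a parabola in the space of potentials of degree $O(k^3)$.

\subsection{Wells and circuits}

Here is the idea of the proof. A very narrow well of the potential behaves like a nonlinear capacitor, and we can prescribe its characteristic to high order by choosing the shape of the well. We show that a group of $O(k)$ wells can convert an external field that depends quadratically on $s$ into a field that, very near the origin, depends quadratically on $2s^2-1$. Nesting $k$ such groups produces the Chebyshev polynomial $T_{2^k}(s)$ at the origin.

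We then revolve the line inside a hyperplane of $\RR^n$, so that $s$ becomes a space coordinate. Finally, we insert a small copy of the resulting picture at a highly degenerate contact point of a quadrature domain. Every appearance of the cut in $I$ becomes a cavity.

Several ingredients are known. Producing exponentially many oscillations by composing Chebyshev polynomials is a standard device in complexity theory, cf.\ \cite{BC}. Our formula for a single well is a special case of the Buyarov--Rakhmanov representation \cite{BR}. The role of the thin obstacle problem near degenerate contact points was found by Figalli and Serra \cite{FS}. Starting from touching quadrature domains and perturbing them is the method of \cite{Gu88,LM2}.

\subsection{Organization of the paper}

We construct the circuits in Section \ref{sec:circ} and prove Theorem \ref{thm:C} in Section \ref{sec:line}. In Section \ref{sec:space} we pass from the line to $\RR^n$. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:main}.

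\section{Circuits}\label{sec:circ}

In this section and the next one, all objects depend on a large parameter $L$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $L\to\infty$ and are uniform in $s\in[-1,1]$. The constants $c,C>0$ may depend on $k$ but not on $L$.

\subsection{Wells}

For $v>0$ let $\omega_v$ be the arcsine distribution on $[-2\sqrt v,2\sqrt v]$. On the real line,
$$P^{\omega_v}=-\tfrac12\log v-g_v,$$
where $g_v=0$ on this interval and $g_v(x)=\operatorname{arccosh}\big(|x|/(2\sqrt v)\big)$ outside it.

A {\em shape} is a polynomial $\varrho$ that is positive on $\RR$. Given a shape, we put
$$w_\varrho(x)=\int_0^\infty g_t(x)\varrho(t)\,\dd t,\qquad \sigma^v=\int_0^v\omega_t\,\varrho(t)\,\dd t,$$
$$m(v)=\int_0^v\varrho(t)\,\dd t,\qquad \varphi(v)=-\frac12\int_0^v\varrho(t)\log t\,\dd t.$$
The measure $\sigma^v$ has mass $m(v)$ and support $[-2\sqrt v,2\sqrt v]$.

\begin{lemma}\label{lem:well}
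The function $w_\varrho$ is a polynomial of degree $2\deg\varrho+2$ whose coefficients depend linearly on $\varrho$, and $w_\varrho(x)\ge c\,(\min\varrho)\,x^2$. We have $P^{\sigma^v}+w_\varrho\ge\varphi(v)$ on $\RR$, with equality on $\supp\sigma^v$.
\end{lemma}

\begin{proof}
Since $g_t(x)=g_{t/x^2}(1)$, the integral $\int_0^\infty g_t(x)t^j\,\dd t$ is a positive multiple of $x^{2j+2}$. This gives the first statement. The second one follows from
$$P^{\sigma^v}+w_\varrho=\varphi(v)+\int_v^\infty g_t\,\varrho(t)\,\dd t.$$
\end{proof}

We define a function $F_\varrho$ near zero by $F_\varrho\big(m(v)-m(1)\big)=\varphi(v)-\varphi(1)$. Then
\begin{equation}\label{eq:Fprime}
F_\varrho'\big(m(v)-m(1)\big)=-\tfrac12\log v .
\end{equation}
So $F_\varrho(0)=F_\varrho'(0)=0$ and $F_\varrho''(0)<0$. These are the only restrictions on the Taylor coefficients of $F_\varrho$. We need the following uniform version of this fact.

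\begin{lemma}\label{lem:jet}
Fix $M\ge1$ and $\kappa>0$. Let the functions $F_L$ be holomorphic in a fixed disc about $0$ and real on the real axis. Suppose that $F_L(0)=F_L'(0)=0$ and that $F_L(q)\to-\kappa q^2$ uniformly. Then for large $L$ there are shapes $\varrho_L$ of degree $2M$, converging to a shape, such that
$$|F_{\varrho_L}(q)-F_L(q)|\le C|q|^M,\qquad -c\le q\le c.$$
\end{lemma}

\begin{proof}
The functions $v=\exp(-2F_L'(q))$ converge to $\ee^{4\kappa q}$ near $0$. Hence they have inverses $q_L(v)$ in a fixed disc about $v=1$, with $q_L(1)=0$ and $q_L'(v)\to1/(4\kappa v)$. Let $S_L$ be the Taylor polynomial of degree $M-1$ of $\sqrt{q_L'}$ at $1$, and put
$$\varrho_L(v)=S_L(v)^2+(v-1)^{2M}.$$
These are shapes, and they converge to a shape. Since $\varrho_L-q_L'=O(|v-1|^M)$, the number $q=m(v)-m(1)$ equals $q_L(v)+O(|v-1|^{M+1})$. By \eqref{eq:Fprime},
$$F_{\varrho_L}'(q)=-\tfrac12\log v=F_L'(q_L(v))=F_L'(q)+O(|q|^{M+1}),$$
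and it remains to integrate.
\end{proof}

\begin{defn}
A {\em well} consists of a center $a\in\RR$, a weight $\lambda>0$, a width $\ee^{-\Lambda}$, an offset $\gamma\in\RR$ and a shape $\varrho$. Its {\em profile} and its {\em response} are
$$W(x)=\lambda\,w_\varrho\big(\ee^\Lambda(x-a)\big),\qquad \Phi(q)=\gamma+\Lambda q+\lambda F_\varrho(q/\lambda).$$
\end{defn}

If $|q|/\lambda$ is small, we define $v$ by $q=\lambda(m(v)-m(1))$ and let $\sigma(q)$ be the image of $\lambda\sigma^v$ under $x\mapsto a+\ee^{-\Lambda}x$. This positive measure has mass $\lambda m(1)+q$. By Lemma \ref{lem:well},
\begin{equation}\label{eq:level}
P^{\sigma(q)}+W\ge\Phi(q)+\beta\quad\text{on $\RR$, with equality on $\supp\sigma(q)$},
\end{equation}
where $\beta=\lambda\big(\Lambda m(1)+\varphi(1)\big)-\gamma$ does not depend on $q$.

\subsection{Definition of a circuit}

Let $T_j$ denote the Chebyshev polynomials, $T_j(\cos\theta)=\cos j\theta$.

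\begin{defn}
A {\em circuit of depth $k$} consists, for every large $L$, of $n_k=k(k+2)$ wells, real functions $q_i(s)$ on $[-1,1]$ (the {\em charges}, one for each well), and a real polynomial $b(x,s)$ (the {\em drive}) of degree at most $2k$ in $x$ and at most $2$ in $s$. We require the following, where the {\em amplitude} is $A=L^{-\alpha}$ for some constant $\alpha\ge0$.
\begin{itemize}
\item[({\bf C1})] $\sum_i q_i(s)=0$.
\item[({\bf C2})] $\Phi_i(q_i(s))+\sum_{j\ne i}q_j(s)\,G(a_i,a_j)+b(a_i,s)=o(A)$ for every $i$.
\item[({\bf C3})] $\sum_jq_j(s)\,G(0,a_j)+b(0,s)=A\,T_{2^k}(s)+o(A)$.
\item[({\bf C4})] The coefficients of $b$ are $O(L)$. Each shape has a fixed degree less than $16k$ and converges to a shape. For all $i$ and all $j\ne i$,
$$L^{-C}\le|a_i|\le C,\qquad |a_i-a_j|\ge L^{-C},\qquad L^{-C}\le\lambda_i\le1,$$
$$\Lambda_i=L+O(\log L),\qquad \gamma_i=O(1),\qquad q_i(s)=o(\lambda_i).$$
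\end{itemize}
\end{defn}

Condition ({\bf C2}) says that the charges are nearly in equilibrium, and ({\bf C3}) describes the field at the origin. By ({\bf C4}), the widths of the wells are exponentially small in $L$, while all other quantities have polynomial size.

\subsection{Doubling}

\begin{thm}\label{thm:circuit}
Circuits of every depth exist.
\end{thm}

\begin{proof}
For $k=0$ we take no wells, $b(x,s)=s$ and $A=1$. Suppose that a circuit of depth $k$ is given. Put
$$p=2k,\qquad \varepsilon=L^{-\alpha-5},\qquad \delta=\varepsilon^4,\qquad \lambda=L^{-3}\delta^p\varepsilon^4,\qquad M=4p+5.$$
These choices give
\begin{equation}\label{eq:errors}
L\varepsilon\delta^{p+1}=L^{-1}\lambda A,\qquad \varepsilon^M=L^{-2}\lambda A,\qquad \lambda\delta=o(\lambda A).
\end{equation}
We will shrink the given circuit by the factor $\delta$ and add $p+3=n_{k+1}-n_k$ new wells. The new amplitude will be $\lambda A$. We use the variable $t=\varepsilon s$, and we write $J[f]$ for the Taylor polynomial of degree $p$ of $f$ at $x=0$.

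{\em The new charges.} The new wells have centers $y_i=i$ for $1\le i\le p+2$, and $y_0<0$, where $y_0$ is determined by
$$\sum_{i=0}^{p+2}y_i^{p+1}=0.$$
This is possible because $p+1$ is odd. By Rolle's theorem, a non-trivial linear combination of $1,\log y,y^{-1},\dots,y^{-p}$ has at most $p+1$ positive zeros. Since $G(x,y)=-\log y+\sum_{l\ge1}x^l/(ly^l)$ for $|x|<y$, the linear map
$$(e_1,\dots,e_{p+2})\ \mapsto\ \Big(\sum e_i,\ J\Big[\sum e_iG(\cdot,y_i)\Big]\Big)$$
is a bijection onto $\RR\times\{\text{polynomials of degree}\le p\}$. It does not depend on $L$. Hence there are polynomials $e_i(t)$ of degree at most four, with $e_0=0$, such that
\begin{equation}\label{eq:ei}
\sum e_i(t)=0,\qquad J\Big[\sum e_i(t)G(\cdot,y_i)\Big](x)=\lambda\,b\big(x/\delta,\,T_2(t/\varepsilon)\big).
\end{equation}
Their coefficients are $O(\lambda L\delta^{-p}\varepsilon^{-4})=O(L^{-2})$, and for $|t|\le\varepsilon$ we have $e_i(t)=O(\lambda L\delta^{-p})=O(\varepsilon^4)$. We define the charges of the new wells and the new drive by
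\begin{align*}
Q_i(t)&=y_i^{p+1}t+e_i(t),\\
B(x,t)&=-Lx^{p+1}t+x^{p+2}t^2-t\,J\Big[\sum y_i^{p+1}G(\cdot,y_i)\Big](x).
\end{align*}
Then $\sum Q_i=0$, and $Q_i(t)=O(\varepsilon)$ for $|t|\le\varepsilon$. The drive has degree $2k+2$ in $x$ and degree $2$ in $s$. By \eqref{eq:ei} and Taylor's formula, for bounded $a$ we have
\begin{equation}\label{eq:field}
B(\delta a,t)+\sum Q_i(t)\,G(\delta a,y_i)=\lambda\,b\big(a,T_2(s)\big)+O(L\varepsilon\delta^{p+1}).
\end{equation}

{\em The new wells.} We now choose the wells so that these charges are nearly in equilibrium. The polynomial $Q_i$ converges to $y_i^{p+1}t$, so it has a holomorphic inverse in a fixed disc about $0$. In this disc we define $\Psi_i$ by
\begin{equation}\label{eq:Psi}
\Psi_i(Q_i(t))=-B(y_i,t)-\sum_{j\ne i}Q_j(t)\,G(y_i,y_j).
\end{equation}
Since $Le_i\to0$, the polynomial $\Psi_i(Q_i(t))-LQ_i(t)$ converges to ${\rm const}\cdot t-y_i^{p+2}t^2$. Therefore
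$$\Psi_i(q)-Lq\ \longrightarrow\ {\rm const}\cdot q-y_i^{-p}q^2$$
uniformly near $0$. Here $y_i^{-p}>0$ because $p$ is even. We give the well at $y_i$ the weight $1$, the offset $\Psi_i(0)=o(1)$, and the width $\ee^{-\Lambda}$ with $\Lambda=\Psi_i'(0)=L+O(1)$. Lemma \ref{lem:jet}, applied to $\Psi_i(q)-\Psi_i(0)-\Psi_i'(0)q$, provides a shape of degree $2M=16k+10$ for which the response is $\Psi_i(q)+O(|q|^M)$.

{\em The old wells.} We keep their shapes and replace $a_j,\lambda_j,\Lambda_j,\gamma_j$ and $q_j(s)$ by
$$\delta a_j,\qquad \lambda\lambda_j,\qquad \Lambda_j+\log(1/\delta),\qquad \lambda\gamma_j,\qquad \lambda q_j(T_2(s)).$$
The response of the modified well to the charge $\lambda q$ is $\lambda\Phi_j(q)+\lambda q\log(1/\delta)$.

{\em Verification.} Conditions ({\bf C1}) and ({\bf C4}) are clear. Consider ({\bf C2}) at an old well. We have $G(\delta a,\delta a')=G(a,a')+\log(1/\delta)$, and the terms with $\log(1/\delta)$ cancel because the old charges add up to zero. By \eqref{eq:field}, the new left-hand side is $\lambda$ times the old one evaluated at $T_2(s)$, plus $O(L\varepsilon\delta^{p+1})$. This is $o(\lambda A)$ by \eqref{eq:errors}. The same computation gives ({\bf C3}), since $T_{2^k}\circ T_2=T_{2^{k+1}}$.

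At a new well, the old charges contribute $O(\lambda\delta)$, again because they add up to zero. By \eqref{eq:Psi}, the other terms in ({\bf C2}) add up to $O(|Q_i|^M)=O(\varepsilon^M)$. Both errors are $o(\lambda A)$ by \eqref{eq:errors}.
\end{proof}

\section{Equilibrium measures on the line}\label{sec:line}

We will use the principle of domination \cite[Theorem II.3.2]{ST} in the following form. {\em Let $\sigma,\sigma'$ be compactly supported positive measures of equal mass, and let $\sigma$ have finite logarithmic energy. If $P^\sigma\le P^{\sigma'}+{\rm const}$ holds $\sigma$-almost everywhere, then it holds everywhere in $\CC$.}

\subsection{Construction of the potential}

Take a circuit of depth $k\ge1$, with wells numbered $1,\dots,n_k$. Let $\sigma_i=\sigma_i(q_i(s))$ and $\beta_i=O(L)$ be as in \eqref{eq:level}. Write the mass of $\sigma_i$ as $m_i+q_i(s)$, and put $\sigma_{(s)}=\sum_i\sigma_i$. By ({\bf C1}), the total mass $\bar m$ of $\sigma_{(s)}$ does not depend on $s$. We add an empty test well by setting
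$$a_0=0,\qquad W_0(x)=\ee^{2L}x^2,\qquad \sigma_0=0,\qquad \beta_0=m_0=q_0=0.$$
Below, the indices run from $0$ to $n_k$. Let $\Theta$ be the polynomial of degree at most $n_k$ with
$$\Theta(a_i)=-\beta_i-\sum_{j\ne i}m_j\,G(a_i,a_j).$$
Its coefficients are $O(L^C)$. Define
$$Z_i(x)=\prod_{j\ne i}\Big(\frac{x-a_j}{a_i-a_j}\Big)^{34k},\qquad \widetilde V(x,s)=\sum_iW_i(x)Z_i(x)+\Theta(x)+b(x,s),$$
and put
$$\widetilde E_s=P^{\sigma_{(s)}}+\widetilde V(\cdot,s),\qquad I_i=\big[a_i-\ee^{-L/2},\,a_i+\ee^{-L/2}\big].$$

\begin{lemma}\label{lem:approx}
There is $\eta=o(A)$ such that for large $L$ and all $s\in[-1,1]$:
\begin{itemize}
\item[(a)] $\widetilde E_s\ge1$ outside the interiors of the intervals $I_i$;
\item[(b)] $\widetilde E_s\ge-\eta$ on $I_i$ for $i\ge1$, and $\widetilde E_s\le\eta$ on $\supp\sigma_{(s)}$;
\item[(c)] $\widetilde E_s\ge A\,T_{2^k}(s)-\eta$ on $I_0$, and $\widetilde E_s(0)\le A\,T_{2^k}(s)+\eta$.
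\end{itemize}
\end{lemma}

\begin{proof}
All terms $W_iZ_i$ are non-negative.

(a) Let $a_i$ be the center nearest to $x$. Then $W_i(x)\ge L^{-C}\ee^L$ by Lemma \ref{lem:well}. Each ratio $|x-a_j|/|a_i-a_j|$ is at least $1/2$, and the centers are bounded, so $Z_i(x)\ge c(1+|x|)^{n_k}$. Since $2k\le n_k$, we also have $P^{\sigma_{(s)}}+\Theta+b\ge-L^C(1+|x|)^{n_k}$. This proves (a).

(b), (c) On $I_i$ we write
$$\widetilde E_s=\Big(P^{\sigma_i}+W_iZ_i\Big)+\sum_{j\ne i}W_jZ_j+\Big(\sum_{j\ne i}P^{\sigma_j}+\Theta+b\Big).$$
The measure $\sigma_j$ lies within distance $L^C\ee^{-L}$ of $a_j$. By ({\bf C4}), the last bracket therefore equals
$$-\beta_i+\sum_{j\ne i}q_j(s)G(a_i,a_j)+b(a_i,s)+O(\ee^{-L/3}).$$
By ({\bf C2}) and ({\bf C3}), this is $-\beta_i-\Phi_i(q_i)+o(A)$ for $i\ge1$, and $A\,T_{2^k}(s)+o(A)$ for $i=0$.

The middle sum is non-negative. If $|x-a_i|\le L^C\ee^{-L}$, then it is $O(\ee^{-L})$. Indeed, $\deg W_j\le32k$, so $W_j(x)\le L^C\ee^{32kL}$, whereas $Z_j(x)\le L^C\ee^{-34kL}$.

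For $i=0$ the first bracket is non-negative and vanishes at $0$, which gives (c). Let $i\ge1$. On $I_i$ we have $Z_i=1+O(\ee^{-L/3})$ and $P^{\sigma_i}\ge0$. At points where $W_i>L^2$, the first bracket exceeds $L^2/2$, and hence exceeds $\Phi_i(q_i)+\beta_i=O(L)$. At the other points, which include $\supp\sigma_i$, it equals $P^{\sigma_i}+W_i+o(A)$. Now (b) follows from \eqref{eq:level}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

Fix $L$ so large that Lemma \ref{lem:approx} holds with $\eta<A/2$, and put $V=\widetilde V/\bar m$ and $I=I_0$. The polynomial $\sum W_iZ_i$ is non-negative, and its degree is between $34kn_k$ and $32k+34kn_k\le134k^3$. So $V$ has the required form. Let $\ell_s$ be the constant in the definition of $E_s$. We have
$$\bar mE_s-\widetilde E_s=P^{\bar m\mu_s}-P^{\sigma_{(s)}}-\bar m\ell_s,$$
and the two measures have finite energy and equal mass.

On $\supp\sigma_{(s)}$ the left-hand side is at least $-\eta$. By the principle of domination,
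\begin{equation}\label{eq:lower}
\bar mE_s\ge\widetilde E_s-\eta\qquad\text{on }\RR.
\end{equation}
Since $T_{2^k}(s_j)=(-1)^j$, parts (a) and (c) of the lemma give (i) and (ii).

Let $s=s_j$ with $j$ odd, and suppose that $\mu_s(I)=0$. By (a) and (b), we have $\bar mE_s-\widetilde E_s\le\eta$ almost everywhere with respect to $\mu_s$, and therefore everywhere. Then $\bar mE_s(0)\le-A+2\eta<0$, a contradiction. This proves (iii). \qed

\subsection{Dependence on the parameter}

\begin{lemma}\label{lem:cont}
The measures $\mu_s$, $s\in[-1,1]$, are supported in a fixed interval, have uniformly bounded densities, and are weakly continuous in $s$. The functions $\ell_s$ and $P^{\mu_s}(\zeta)$ are continuous in $(s,\zeta)\in[-1,1]\times\CC$.
\end{lemma}

\begin{proof}
By \eqref{eq:lower}, the supports lie in $\bigcup I_i$. By \cite{DKM}, the equilibrium measure $\mu$ of a polynomial $V$ has the density
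$$\frac1\pi\Big(2\int\frac{V'(x)-V'(\xi)}{x-\xi}\,\dd\mu(\xi)-V'(x)^2\Big)_+^{1/2},$$
so the densities are uniformly bounded and the potentials are continuous in $\zeta$. On $\supp\mu_s$ we have
$$P^{\mu_s}-\ell_s\le P^{\mu_{s'}}-\ell_{s'}+C|s-s'|.$$
By domination this holds in $\CC$, and the same is true with $s$ and $s'$ interchanged. Letting $\zeta\to\infty$, we get $|\ell_s-\ell_{s'}|\le C|s-s'|$. Hence $P^{\mu_s}$ is continuous in $s$ in the uniform norm, and taking Laplacians gives weak continuity.
\end{proof}

\section{From the line to space}\label{sec:space}

From now on $n\ge3$. We write $X=(X',z)\in\RR^{n-1}\times\RR$ and $\Pi=\{z=0\}$.

\subsection{A measure on the hyperplane}

\begin{prop}\label{prop:plane}
For every $k\ge1$ there exist
\begin{itemize}
\item[--] a harmonic polynomial $H$, even in $z$, of even degree $D$ with $4k<D\le268k^3$, whose leading homogeneous part $H_D$ equals $|X'|^D$ on $\Pi$,
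\item[--] a compactly supported positive measure $\nu$ on $\Pi$ with bounded density,
\item[--] $2^{k-1}$ disjoint bounded open sets $O_j\subset\RR^n$, closed balls $B_j\subset O_j$, and a number $\eta>0$,
\end{itemize}
such that the following holds, where $\cE=H+U^\nu$:
\begin{itemize}
\item[(a)] $\cE>-\eta$ on $\Pi$, and $\cE<\eta$ on $\supp\nu$;
\item[(b)] $\cE>\eta$ on $\Pi\cap\partial O_j$;
\item[(c)] the value of $U^\nu$ at the center of $B_j$ exceeds its mean over $\partial B_j$ by more than $2\eta$.
\end{itemize}
\end{prop}

\begin{proof}
We fix the data of Theorem \ref{thm:C} and introduce a new parameter $R\to\infty$. Let $S_R\subset\RR^{n-1}$ be the sphere of radius $R$ about the origin, and let $s(y)$ be the first coordinate of $y/R$ for $y\in S_R$. We write points of $\RR^n$ as
$$X=\big((1+x/R)\,y_0,\ z\big),\qquad y_0\in S_R,\quad x\ge-R,$$
and put $\zeta=x+\ii z$ and $s=s(y_0)$. The squared distance from $X$ to the point $(1+\xi/R)y$ of $\Pi$ is
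\begin{equation}\label{eq:dist}
|\zeta-\xi|^2+(1+x/R)(1+\xi/R)\,|y-y_0|^2.
\end{equation}
For $a>0$ put
$$\Gamma_a(y)=2\pi\,\Gamma\big(\sqrt{a^2+|y-y_0|^2}\big),\qquad \cI(a)=\int_{S_R}\Gamma_a\,\dd S,\qquad C_R=\cI(1).$$
The cap $\{|y-y_0|\le\rho\}$ has area at most $C\rho^{n-2}$. It follows that $|\cI'(a)|\le C/a$. Also $C_R\asymp\log R$. Define a measure $\nu^0$ on $\Pi$ by
$$\int f\,\dd\nu^0=2\pi\int_{S_R}\int f\big((1+\xi/R)y\big)\,\dd\mu_{s(y)}(\xi)\,\dd S(y),$$
and define $\nu$ by the same formula with the extra factor $1-\ell_{s(y)}/C_R$. For large $R$ this is a positive measure with bounded density.

{\em The potential near $S_R$.} We claim that
\begin{equation}\label{eq:slender}
U^\nu(X)=C_R+P^{\mu_s}(\zeta)-\ell_s+o(1),
\end{equation}
uniformly in $y_0$ and in bounded $\zeta$. By \eqref{eq:dist}, up to a factor $1+O(1/R)$ the potential $U^{\nu^0}(X)$ equals
$$C_R+\int_{S_R}\int\big(\Gamma_{|\zeta-\xi|}(y)-\Gamma_1(y)\big)\,\dd\mu_{s(y)}(\xi)\,\dd S(y).$$
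The integrand is $O(|y-y_0|^{-n})$, so the region $|y-y_0|>T$ contributes $O(T^{-2})$. In the region $|y-y_0|\le T$ the sphere becomes flat and $s(y)-s\to0$. The kernel is uniformly integrable there, because the densities are bounded. Since
$$2\pi\int_{\RR^{n-2}}\Big(\Gamma\big(\sqrt{a^2+|y|^2}\big)-\Gamma\big(\sqrt{1+|y|^2}\big)\Big)\,\dd y=\log\frac1a,$$
Lemma \ref{lem:cont} gives $U^{\nu^0}(X)=C_R+P^{\mu_s}(\zeta)+o(1)$. For each fixed $\epsilon>0$, the region $|y-y_0|>\epsilon R$ contributes only $O(1)$ to $U^{\nu^0}(X)$. By the continuity of $\ell_s$, the extra factor therefore changes the potential by $-\ell_s+o(1)$. This proves \eqref{eq:slender}.

{\em The potential far from $S_R$.} Let $X\in\Pi$, and let $|x|\ge1$ be larger than all $|\xi|$ with $\xi\in\bigcup_s\supp\mu_s$. Then \eqref{eq:dist} is at most $(1+|x|/R)^2(4x^2+|y-y_0|^2)$, so
$$U^{\nu^0}(X)\ge(1+|x|/R)^{2-n}\,\cI(2|x|)\ge C_R-C\log(2|x|)-(n-2)|x|C_R/R.$$
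Since $U^\nu\ge(1-C/C_R)U^{\nu^0}$, we obtain
\begin{equation}\label{eq:far}
U^\nu(X)\ge C_R-C|x|,
\end{equation}
with $C$ independent of $R$.

{\em The polynomial.} Let $H$ be the harmonic polynomial, even in $z$, with
$$H(X',0)=V\Big(\frac{|X'|^2-R^2}{2R},\ \frac{X_1}R\Big)-C_R.$$
Its degree is $D=2\deg V_0$, and its leading part on $\Pi$ is a positive multiple of $|X'|^D$. The two arguments of $V$ are $x(1+x/(2R))$ and $s(1+x/R)$. The first has modulus at least $|x|/2$, and the second has modulus at most $1+|x|$. Since $\deg V_0>2k+2$, it follows from \eqref{eq:far} that there is $x_1>x_0$, independent of $R$, such that $\cE\ge1$ on $\Pi\cap\{|x|\ge x_1\}$. We may assume that all $\mu_s$ are supported in $[-x_1,x_1]$. By \eqref{eq:slender},
\begin{equation}\label{eq:gap}
\cE(X)=E_s(x)+o(1)\qquad\text{uniformly on }\Pi\cap\{|x|\le x_1\}.
\end{equation}

{\em The cells.} For odd $j$ with $0<j<2^k$, let
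$$O_j=\{|x|<x_0,\ \ |z|<x_0,\ \ s_{j+1}<s<s_{j-1}\}.$$
Choose $x_2<x_0$ with $\mu_{s_j}((-x_2,x_2))>0$ for all odd $j$. Let $B_j$ be the closed ball of radius $x_2$ about a point of $S_R$ where $s=s_j$. Then $B_j\subset O_j$ for large $R$.

By Theorem \ref{thm:C} and Lemma \ref{lem:cont}, $E_s(x)$ has a positive minimum on the boundary of each rectangle $I\times[s_{j+1},s_{j-1}]$. The function $P^{\mu_{s_j}}(\zeta)$, regarded as a function on $\CC\times\RR^{n-2}$, is superharmonic and is not harmonic in the ball of radius $x_2$ about the origin. So its value at the center exceeds its mean over the boundary. Choose $\eta>0$ less than all these minima and less than half of all these excesses. For large $R$, (a)--(c) follow from \eqref{eq:slender} and \eqref{eq:gap}. Finally, we multiply $H$, $\nu$ and $\eta$ by a common positive constant to normalize $H_D$.
\end{proof}

\subsection{Detecting cavities}

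Let $\cB$ be a closed ball about the origin whose interior contains $\supp\nu$ and all the sets $\clos O_j$. Suppose that for small $r>0$ we are given a graph $\Sigma_r=\{z=\chi_r(X')\}$ over $\cB\cap\Pi$ and continuous functions $N_r$ and $H_r$ on $\cB$ such that, as $r\to0$,
\begin{itemize}
\item[--] $\chi_r\to0$ in $C^1$;
\item[--] $N_r\ge0$, $N_r=0$ on $\Sigma_r\cap\cB$, and $N_r\to+\infty$ uniformly on compact subsets of $\cB\setminus\Pi$;
\item[--] $H_r$ converges uniformly to a function that equals $H$ on $\Pi$.
\end{itemize}
Put $f_r=N_r+H_r$, and let $\nu_r$ be the vertical projection of $\nu$ to $\Sigma_r$.

\begin{lemma}\label{lem:detect}
The following holds for all small $r$.
\begin{itemize}
\item[(i)] $f_r+U^{\nu_r}>-\eta$ on $\cB$, and $f_r+U^{\nu_r}<\eta$ on $\supp\nu_r$.
\item[(ii)] If $u$ is continuous and $|u-f_r-U^{\nu_r}|\le\eta$ on $\cB$, then for every $j$ we have $u>0$ on $\partial O_j$, and $u-f_r$ is not harmonic in $\inte B_j$.
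\end{itemize}
\end{lemma}

\begin{proof}
The potentials $U^\nu$ and $U^{\nu_r}$ are continuous, since the densities are bounded. The map $(X',z)\mapsto(X',z+\chi_r(X'))$ tends to the identity and changes distances by a factor $1+o(1)$. Hence $U^{\nu_r}\to U^\nu$ uniformly on $\cB$.

Consequently, if $S\subset\cB$ is compact and $\cE>a$ on $S\cap\Pi$, then $f_r+U^{\nu_r}>a$ on $S$ for small $r$. Indeed, near $\Pi$ we use $N_r\ge0$, and away from $\Pi$ we use $N_r\to\infty$. We apply this with $S=\cB$, $a=-\eta$, and with $S=\partial O_j$, $a=\eta$. This gives the first assertions of (i) and (ii). The second assertion of (i) follows from Proposition \ref{prop:plane}(a), because $N_r=0$ on $\supp\nu_r$. By part (c) of that proposition, a function within $\eta$ of $U^{\nu_r}$ cannot have the mean value property on $B_j$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Unbounded quadrature domains}\label{sec:unb}

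We prove Theorem \ref{thm:B}. Apply Lemma \ref{lem:detect} with $\Sigma_r=\Pi$ and
$$f_r=\frac{z^2}{2r}+H.$$
Take $\cB$ so large that $H>0$ on $\Pi\cap\partial\cB$. Then $f_r>0$ near $\partial\cB$ for small $r$. Let $\psi$ be the smallest non-negative superharmonic function in $\RR^n$ such that $u=f_r+\psi\ge0$ on $\cB$, and let $K=\{X\in\cB: u(X)=0\}$. This is the classical obstacle problem, with $\Delta f_r=1/r$ and $K\subset\inte\cB$. Thus $\psi=r^{-1}U^K$, and $\partial K$ has measure zero, see \cite{PSU}. In particular,
$$U^K=-\tfrac12z^2-rH\qquad\text{on }K.$$

By Lemma \ref{lem:detect}(i) and minimality, $\psi\le U^\nu+\eta$. On $\supp\nu$ we have $U^\nu<\eta-f_r\le\psi+\eta$, so $U^\nu\le\psi+\eta$ everywhere by the maximum principle. By Lemma \ref{lem:detect}(ii), the set $K$ avoids $\partial O_j$ and has positive measure in $O_j$.

The complement of $K$ is connected. Indeed, in a bounded component of it, $u$ would be a positive subharmonic function with zero boundary values. We now replace $K$ by $\clos\inte K$. This does not change $U^K$, and the complement remains connected. We obtain an unbounded quadrature domain of degree $D\le268k^3$ with a cavity in each of the $2^{k-1}$ cells $O_j$. It remains to take $k=\lfloor(d/268)^{1/3}\rfloor$. \qed

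\begin{remark}
The polynomial $f_r=z^2/(2r)+H(X',0)$ tends to $+\infty$ at infinity, and it is positive outside a fixed ball for all small $r$. The same comparison argument applies to it. Now $\psi=U^\sigma$, where $f_r+U^\sigma\ge0$ in all of $\RR^n$ with equality on $\supp\sigma$. So $\sigma$ is the Coulomb equilibrium measure of its mass in the external field $f_r$. By Lemma \ref{lem:detect}(ii), its support has at least $2^{k-1}$ components.
\end{remark}

\subsection{Bounded domains: the initial configuration}

For Theorem \ref{thm:A} we have to produce the polynomial $H$ with few equal masses. From now on $k$ is large, and the constants $c$, $C$ and $\theta$ depend only on $n$.

We start with a ball and a shell that touch along the unit sphere. Let $\vol$ be the volume of the unit ball and $R_0=3^{1/n}$. Choose $\rho_*\in(1,R_0)$ so that $\Gamma(\rho_*)$ is the mean of $\Gamma$ over $\{1<|X|<R_0\}$. Let $\rho_1=1/2$, and choose $\rho_2<\rho_*<\rho_3$ close to $\rho_*$ with $\Gamma(\rho_2)+\Gamma(\rho_3)=2\Gamma(\rho_*)$. Let $\mu_*$ be the sum of the uniform measures of mass $\vol$ on the three spheres $|X|=\rho_i$, and put
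$$u_*=U^{\mu_*}-U^{B(0,R_0)}.$$

\begin{lemma}\label{lem:base}
The function $u_*$ vanishes for $|X|=1$ and for $|X|\ge R_0$, and it is positive elsewhere. Near the unit sphere, $u_*\ge c(|X|-1)^2$.
\end{lemma}

\begin{proof}
By Newton's theorem, the potentials of the first sphere and of the unit ball cancel for $|X|\ge1$. The potentials of the other two spheres and of the shell cancel for $|X|\le1$ and for $|X|\ge R_0$. So $u_*$ and its gradient vanish for $|X|=1$ and for $|X|\ge R_0$.

A radial solution of $\Delta u=1$ with zero Cauchy data on a sphere is positive off that sphere and grows quadratically near it. This covers the radii in $[\rho_1,\rho_2]$ and in $[\rho_3,R_0]$. In the limiting case $\rho_2=\rho_3=\rho_*$ it gives positivity at the radius $\rho_*$, so $[\rho_2,\rho_3]$ is covered by continuity. For $|X|\le1/2$ we have $u_*=u_*(0)+|X|^2/(2n)$, and $u_*(0)=\vol\,\Gamma(1)(2^{n-2}-n/2)>0$.
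\end{proof}

Fix $R_1\in(\rho_3,R_0)$ and put $\cO=\{|X|>R_1\}$. Fix also a thin closed shell $\cA$ about the unit sphere, contained in $\{\rho_1<|X|<\rho_2\}$, and write $\|g\|=\max_\cA|g|$.

We will use an auxiliary obstacle problem in which no cavities are allowed inside $B(0,R_1)$. Let $\mu$ be a positive measure with compact support in that ball. We call a function {\em admissible} if it has the form $U^\mu+|X|^2/(2n)+S$ with $S$ superharmonic in $\RR^n$. These are the solutions of $\Delta u\le1-\mu$. Let $\hat u_\mu$ be the smallest admissible function that is non-negative on $\cO$. It exists by Perron's method, and the corresponding $S$ is harmonic in $B(0,R_1)$. Thus $\Delta\hat u_\mu=1-\mu$ in $B(0,R_1)$. Adding a constant to $S$ and using minimality, we get
\begin{equation}\label{eq:stab}
\big|(\hat u_\mu-U^\mu)-(\hat u_{\mu'}-U^{\mu'})\big|\le\sup_\cO|U^\mu-U^{\mu'}|.
\end{equation}
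Moreover $\hat u_{\mu_*}=u_*$. Indeed, if $u$ is a competitor, then $u-u_*$ is superharmonic in $B(0,R_0)$ and non-negative outside this ball, so it is non-negative everywhere.

\subsection{Harmonic perturbations}

Let $X_0=(0,\dots,0,1)$. Let $\cH$ be the finite-dimensional space of harmonic functions
$$h(X)=\sum_{l=0}^D\Big(A_l(X/|X|)\,|X|^l+A_l'(X/|X|)\,|X|^{2-n-l}\Big),$$
where $A_l,A_l'$ are spherical harmonics of degree $l$ and $A_0'=0$. It contains all harmonic polynomials of degree at most $D$. We now write $Jg$ for the Taylor polynomial of degree $D$ of $g$ at $X_0$, and $\dd\omega$ for the normalized measure on the unit sphere.

\begin{lemma}\label{lem:est}
There is $C_0=C_0(n)\ge3$ such that the following holds with $M=C_0^D$.
\begin{itemize}
\item[(a)] There is a linear map from $h\in\cH$ to triples of polynomials $\phi_1,\phi_2,\phi_3$ of degree at most $D$, with $|\phi_i|\le M\|h\|$ on the unit sphere, such that the potential
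$$\vol\sum_{i=1}^3\int\phi_i(\omega)\ \rho\,\partial_\rho\Gamma(X-\rho\omega)\Big|_{\rho=\rho_i}\dd\omega$$
equals $h$ on $\cA$ and vanishes on $\cO$.
\item[(b)] If $g$ is harmonic near $\cA$, then $Jg\in\cH$, $\|Jg\|\le M\|g\|$, and $|g-Jg|\le M\|g\|\,|X-X_0|^{D+1}$ on $\cA$.
\item[(c)] There is $h_*\in\cH$ with $\|h_*\|\le M$ and $Jh_*=H_D(X-X_0)$, such that
$$h_*(X)\ge|X-X_0|^D-M\,\big||X|-1\big|\,|X-X_0|^{D-1}\qquad\text{on }\cA.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Expanding $h$ in spherical harmonics on the two boundary spheres of $\cA$, we get $|A_l|,|A_l'|\le C^D\|h\|$. If $Y$ is a spherical harmonic of degree $l$, then
$$\int Y(\omega)\,\rho\,\partial_\rho\Gamma(X-\rho\omega)\,\dd\omega=\frac{Y(X/|X|)}{(2l+n-2)\,n\vol}\cdot
\begin{cases}(2-n-l)\,\rho^{2-n-l}|X|^l,&|X|<\rho,\\ l\,\rho^l|X|^{2-n-l},&|X|>\rho.\end{cases}$$
We use $\phi_1$ to produce the terms with $A_l'$, $l\ge1$. We use $\phi_2$ and $\phi_3$ to produce the terms with $A_l$ on $\cA$ and to cancel the terms with $A_l'$ on $\cO$. For $l\ge1$ this is a $2\times2$ linear system. Its determinant is a non-zero multiple of $1-(\rho_2/\rho_3)^{2l+n-2}\ge c$, and its inverse has norm at most $C^l$. For $l=0$ there is nothing to cancel, and we use $\phi_2$ alone.

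(b) The homogeneous term of degree $l$ in the expansion of $g$ at $X_0$ is harmonic, and it is bounded by $\|g\|(C|X-X_0|)^l$. This gives the bound for $Jg$, and the bound for the remainder when $|X-X_0|\le c$. For $|X-X_0|\ge c$ the second bound follows from the first, after $C_0$ is increased.

(c) On the unit sphere, $|X-X_0|^D=\sum_lY_l$ with spherical harmonics $Y_l$ of degree $l\le D$ and $|Y_l|\le C^D$. Put
$$h_*=\sum_lY_l(X/|X|)\,\frac{(l+n-2)|X|^l+l\,|X|^{2-n-l}}{2l+n-2}.$$
Then $h_*\in\cH$, and $|h_*|\le C^D$ for $1/4\le|X|\le4$. On the unit sphere, $h_*=|X-X_0|^D$ and the normal derivative of $h_*$ is zero.

Consider the lowest non-zero homogeneous term of $h_*$ at $X_0$. It is harmonic, and we find its Cauchy data on the tangent plane by rescaling. If its degree were less than $D$, these data would vanish, which is impossible. So the degree is $D$, the data are $(|X'|^D,0)$, and the term is $H_D$.

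As in (b), it follows that the gradient of $h_*-|X-X_0|^D$ is at most $C^D|X-X_0|^{D-1}$ on $\cA$. We integrate along the radial segment from the unit sphere to $X$. On this segment the distance to $X_0$ is at most $2|X-X_0|$.
\end{proof}

\subsection{Choice of the nodes}

We use the following theorem of Bondarenko, Radchenko and Viazovska \cite{BRV}. {\em For all integers $t\ge1$ and $N_0\ge C(n)\,t^{n-1}$ there are $N_0$ distinct points $\omega_j$ on the unit sphere in $\RR^n$ such that $N_0^{-1}\sum f(\omega_j)=\int f\,\dd\omega$ for every polynomial $f$ of degree at most $t$.}

\begin{prop}\label{prop:nodes}
Let $k$ be large and $\tau=M^{-6}$. There are a number $N\le CD^{n-1}$ and a closed ball $\cB$ as in Lemma \ref{lem:detect} with the following property. For every small $r>0$ there is a sum $\mu$ of $N$ equal point masses in $B(0,R_1)\setminus\cA$ such that
\begin{itemize}
\item[(i)] $\hat u_\mu>0$ on $\clos B(0,R_1)\setminus\inte(X_0+r\cB)$;
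\item[(ii)] $(\tau r^D)^{-1}(\hat u_\mu-u_*)(X_0+rX)\to H(X)$ uniformly on $\cB$ as $r\to0$.
\end{itemize}
\end{prop}

\begin{proof}
{\em Discretization.} Take the points $\omega_j$ as above, with $N_0\le Ct^{n-1}$, where $t>D$ will be chosen shortly. For $h\in\cH$ with $\|h\|\le3\tau M$, let $\phi_i$ be given by Lemma \ref{lem:est}(a), so that $|\phi_i|\le3\tau M^2=3M^{-4}$. Let $\mu_h$ consist of the masses $\vol/N_0$ at the $N=3N_0$ points
$$\big(1+\phi_i(\omega_j)\big)\rho_i\,\omega_j.$$
Let $X\in\cA\cup\cO$. We expand $U^{\mu_h}(X)$ to first order in the $\phi_i$, with an error at most $C\tau^2M^4$. The ratio $|X|/\rho_i$ stays away from $1$. So the expansion of the Newton kernel in spherical harmonics approximates $\Gamma(X-\rho\omega)$ and its $\rho$-derivative at $\rho=\rho_i$ by polynomials in $\omega$ of degree $t-D$, with an error at most $C\theta^{t-D}$, where $\theta<1$. With an error of this size we can replace the sums over $j$ by integrals. Choose $t\le CD$ with $\theta^{t-D}\le\tau^2$. By Lemma \ref{lem:est}(a),
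$$\|U^{\mu_h}-U^{\mu_*}-h\|\le C\tau^2M^4,\qquad \sup_\cO|U^{\mu_h}-U^{\mu_*}|\le C\tau^2M^4.$$
By \eqref{eq:stab}, on $\cA$ we have
\begin{equation}\label{eq:gh}
\hat u_{\mu_h}=u_*+h+g_h,\qquad \|g_h\|\le C\tau^2M^4,
\end{equation}
where $g_h$ is harmonic near $\cA$ and depends continuously on $h$ in the norm $\|\cdot\|$.

{\em Positivity away from $\cA$.} As $k\to\infty$, the measures $\mu_h$ converge weakly to $\mu_*$, uniformly in $h$. Hence their potentials with the truncated kernel $\min(\Gamma,T)$ converge uniformly on $\clos B(0,R_1)$. As $T\to\infty$, the truncated potentials of $\mu_*$ converge uniformly to $U^{\mu_*}$. It follows that $U^{\mu_h}\ge U^{\mu_*}-o(1)$ on this ball, and by \eqref{eq:stab} we get $\hat u_{\mu_h}\ge u_*-o(1)$. By Lemma \ref{lem:base}, for large $k$ and all $h$ as above,
\begin{equation}\label{eq:away}
\hat u_{\mu_h}>0\qquad\text{on }\clos B(0,R_1)\setminus\cA.
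\end{equation}

{\em Adjusting the Taylor polynomial.} We fix a large $k$ and put
$$h^{(r)}(X)=h_*(X)+r^D(H-H_D)\Big(\frac{X-X_0}r\Big).$$
The last term is a harmonic polynomial that tends to zero as $r\to0$. So $h^{(r)}\in\cH$ and $\|h^{(r)}\|\le2M$ for small $r$. By \eqref{eq:gh} and Lemma \ref{lem:est}(b), $\|Jg_h\|\le C\tau^2M^5=C\tau/M$. Therefore the continuous map
$$h\mapsto\tau h^{(r)}-Jg_h$$
sends the ball $\{\|h\|\le3\tau M\}$ of $\cH$ to itself. By Brouwer's theorem it has a fixed point $h$. Let $\mu=\mu_h$. Then $\hat u_\mu=u_*+\tau h^{(r)}+(g_h-Jg_h)$ on $\cA$, so
\begin{equation}\label{eq:tuned}
\big|\hat u_\mu-u_*-\tau h^{(r)}\big|\le\frac{C\tau}M\,|X-X_0|^{D+1}\le\frac\tau8\,|X-X_0|^D\qquad\text{on }\cA.
\end{equation}
Since $Jh_*=H_D(X-X_0)$, the first inequality gives (ii) for any fixed ball $\cB$.

{\em Positivity on $\cA$.} We have $|X-X_0|\le3$ on $\cA$. By Lemmas \ref{lem:base} and \ref{lem:est}(c), minimizing a quadratic function of $\big||X|-1\big|$ gives
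$$u_*+\tau h_*\ge\tau|X-X_0|^D-C\tau^2M^2|X-X_0|^{2D-2}\ge\frac\tau2\,|X-X_0|^D.$$
Choose $\cB$, independently of $r$, so large that $|H-H_D|\le\frac18|X|^D$ outside $\inte\cB$. Then \eqref{eq:tuned} shows that $\hat u_\mu\ge\frac\tau4|X-X_0|^D$ on $\cA\setminus\inte(X_0+r\cB)$. Together with \eqref{eq:away} this proves (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Let $\mu$ be the measure of Proposition \ref{prop:nodes}, and let $u_\mu$ and $\Omega$ be as in \eqref{eq:QD}. By minimality, $u_\mu\ge\hat u_\mu$. So for small $r$ the set $\Omega$ contains the connected set $B(0,R_1)\setminus(X_0+r\cB)$, and all nodes lie in this set. Every component of $\Omega$ contains a node, for otherwise $u_\mu$ would be subharmonic in it with zero boundary values. Hence $\Omega$ is connected.

We apply Lemma \ref{lem:detect} with
$$f_r(X)=\frac{\hat u_\mu(X_0+rX)}{\tau r^D},\qquad N_r(X)=\frac{u_*(X_0+rX)}{\tau r^D},$$
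where $\Sigma_r$ is the corresponding piece of the rescaled unit sphere. The hypotheses hold by Proposition \ref{prop:nodes}(ii) and Lemma \ref{lem:base}, since $D>2$. Put
$$\psi(X)=\tau r^D\,U^{\nu_r}\Big(\frac{X-X_0}r\Big),\qquad \eta_r=\tau r^D\eta.$$
The function $\psi$ is continuous, positive and superharmonic, and it is harmonic off the set $F=X_0+r\supp\nu_r$. We claim that for small $r$,
\begin{equation}\label{eq:sandwich}
|u_\mu-\hat u_\mu-\psi|\le\eta_r\qquad\text{on }X_0+r\cB.
\end{equation}

The function $\hat u_\mu+\psi+\eta_r$ is admissible. It is non-negative on $X_0+r\cB$ by Lemma \ref{lem:detect}(i), and it is non-negative elsewhere because $\hat u_\mu\ge0$ there. So it majorizes $u_\mu$.

For the opposite inequality, consider
$$\tilde u=\min\big(\hat u_\mu,\ u_\mu-\psi+\eta_r\big).$$
Off $F$, both functions satisfy $\Delta u\le1-\mu$. Near $F$ we have $\hat u_\mu+\psi<\eta_r$ by Lemma \ref{lem:detect}(i), and $u_\mu\ge0$, so $\tilde u=\hat u_\mu$ there. Thus $\tilde u$ is admissible. The measures $\nu_r$ have fixed mass and lie in $\cB$, so $\psi\le\eta_r$ on $\cO$ for small $r$. Hence $\tilde u\ge0$ on $\cO$, and $\tilde u\ge\hat u_\mu$ by minimality. This proves \eqref{eq:sandwich}.

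By \eqref{eq:sandwich} and Lemma \ref{lem:detect}(ii), the boundary of each cell $X_0+rO_j$ lies in $\Omega$, and $u_\mu-\hat u_\mu$ is not harmonic in the cell. In $B(0,R_1)$ we have
$$\Delta(u_\mu-\hat u_\mu)=-{\bf 1}_{\RR^n\setminus\Omega}.$$
So the complement of $\Omega$ has positive measure in each cell. Since $\partial\Omega$ is a null set, each cell contains a cavity.

We have found, for every large $k$, a bounded quadrature domain with at least $2^{k-1}$ cavities and with at most $CD^{n-1}\le Ck^{3(n-1)}$ nodes of equal mass. Given $N$, we take the largest $k$ with $Ck^{3(n-1)}\le N$. For the last statement of the theorem, we dilate so that each mass equals $\vol$, and we add distant disjoint unit balls if fewer than $N$ nodes were used. \qed

\begin{thebibliography}{99}

\bibitem{BRV} A. Bondarenko, D. Radchenko and M. Viazovska, Well-separated spherical designs, {\em Constr. Approx.} 41 (2015), 93--112.

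\bibitem{BC} A. Borodin and S. Cook, On the number of additions to compute specific polynomials, {\em SIAM J. Comput.} 5 (1976), 146--157.

\bibitem{BR} V. S. Buyarov and E. A. Rakhmanov, Families of equilibrium measures in an external field on the real axis, {\em Sb. Math.} 190 (1999), 791--802.

\bibitem{DKM} P. Deift, T. Kriecherbauer and K. T.-R. McLaughlin, New results on the equilibrium measure for logarithmic potentials in the presence of an external field, {\em J. Approx. Theory} 95 (1998), 388--475.

\bibitem{EP} H. Edelsbrunner and J. Pach, Maximum Betti numbers of \v Cech complexes, arXiv:2310.14801.

\bibitem{EL} A. Eremenko and E. Lundberg, Non-algebraic quadrature domains, {\em Potential Anal.} 38 (2013), 787--804.

\bibitem{FS} A. Figalli and J. Serra, On the fine structure of the free boundary for the classical obstacle problem, {\em Invent. Math.} 215 (2019), 311--366.

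\bibitem{Gu88} B. Gustafsson, Singular and special points on quadrature domains from an algebraic geometric point of view, {\em J. Analyse Math.} 51 (1988), 91--117.

\bibitem{Gu90} B. Gustafsson, On quadrature domains and an inverse problem in potential theory, {\em J. Analyse Math.} 55 (1990), 172--216.

\bibitem{LM1} S.-Y. Lee and N. Makarov, Topology of quadrature domains, {\em J. Amer. Math. Soc.} 29 (2016), 333--369.

\bibitem{LM2} S.-Y. Lee and N. Makarov, Sharpness of connectivity bounds for quadrature domains, arXiv:1411.3415.

\bibitem{LP} L. Levine and Y. Peres, Scaling limits for internal aggregation models with multiple sources, {\em J. Anal. Math.} 111 (2010), 151--219.

\bibitem{MOR} A. Mart\'inez-Finkelshtein, R. Orive and E. A. Rakhmanov, Phase transitions and equilibrium measures in random matrix models, {\em Comm. Math. Phys.} 333 (2015), 1109--1173.

\bibitem{PSU} A. Petrosyan, H. Shahgholian and N. Uraltseva, {\em Regularity of Free Boundaries in Obstacle-Type Problems}, Amer. Math. Soc., 2012.

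\bibitem{RM} Rashmita and S. Mukherjee, On topology and singularities of quadrature domains, arXiv:2509.21468.

\bibitem{ST} E. B. Saff and V. Totik, {\em Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{Sa82} M. Sakai, {\em Quadrature Domains}, Lecture Notes in Math. 934, Springer, 1982.

\bibitem{Sa91} M. Sakai, Regularity of a boundary having a Schwarz function, {\em Acta Math.} 166 (1991), 263--297.

\bibitem{Sc} D. G. Schaeffer, Some examples of singularities in a free boundary, {\em Ann. Scuola Norm. Sup. Pisa} 4 (1977), 133--144.

\end{thebibliography}

\end{document}
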